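# A short proof of the stability of a kinetic chemotactic cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvez, Favre and Hoffmann proved that the stationary cluster of a two-velocity chemotaxis model with a discontinuous tumbling rate is nonlinearly stable without chemical degradation, and linearly stable with it. We give one short, self-contained proof of both theorems, using an explicit quadratic Lyapunov functional. The same computation gives nonlinear stability for every degradation rate, under weaker assumptions and with the optimal decay rate.

## 1. Introduction

Fix $\chi\in(0,1)$ and $\alpha\ge0$. Cells move on the line with velocities $\pm1$ and have densities $f_\pm(t,x)$. With $\rho=\frac12(f_++f_-)$ and $j=\frac12(f_+-f_-)$, the model of [CFH] is

$$
\partial_tf_\pm\pm\partial_xf_\pm=\mp2\,(j-\chi\rho\operatorname{sign}S_x),\qquad -S_{xx}+\alpha S=\rho. \tag{1}
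$$

The second equation is solved by convolution, so that $S_x=-\frac12\big(\operatorname{sign}(\cdot)\,e^{-\sqrt\alpha|\cdot|}\big)*\rho$. The mass is normalized to $1/\chi$. The stationary clusters are the translates of $f_\pm=\eta$, where $\eta(y)=e^{-2\chi|y|}$. The standing hypothesis of [CFH] is:

**(H1)** At each time, $S(t,\cdot)$ has a unique critical point $X(t)$, which is a global maximum.

Write $f_\pm(t,X(t)+y)=\eta(y)(1+u_\pm(t,y))$. The distance to the cluster is measured by

$$
N(t)^2=\frac12\sum_\pm\int_{\mathbb R}\big(u_\pm^2+(\partial_yu_\pm)^2\big)\,\eta\,dy .
$$

### Known results

Under (H1), Calvez, Favre and Hoffmann prove that $N(t)\le Ce^{-\gamma t}N(0)$ for some $\gamma>0$, and that $X(t)$ converges, in two settings.

* **(A)** [CFH, Theorem 2]: the nonlinear system with $\alpha=0$, when $\int j(0,x)\,dx=0$ and $u_\pm(0)$ are small in $W^{1,\infty}$.
* **(B)** [CFH, Theorem 3]: the linearized system with $\alpha>0$, when $\int j(0,x)e^{-\sqrt\alpha|x-X(0)|}dx=0$ and $N(0)$ is small.

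To our knowledge theirs is the only previous proof. The parabolic analogue is due to Calvez and Hoffmann [CH]. For a prescribed signal see [FGM, CRS, MW], and for a weakly nonlinear variant see [EY].

### What is new

The proof in [CFH] modifies the entropy by a resolvent operator and estimates the nonlinear terms through auxiliary elliptic problems. It imports an improved Poincaré inequality from [CH]. It controls the values of $\partial_yu_\pm$ at the peak by representation formulas involving the past of the solution, and then solves a nonlinear integral inequality. Case (B) needs a separate argument.

We replace all of this by two elementary lemmas, the time derivatives of three explicit quadratic quantities, and one application of Gronwall's lemma. The main point is that the values at the peak need no separate estimate. Their squares appear with a good sign in the derivative of

$$
\int\operatorname{sign}(y)\,\big((\partial_yu_+)^2-(\partial_yu_-)^2\big)\,\eta\,dy,
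$$

so a small multiple of this integral absorbs them.

The resulting Theorem 1 contains (A) and (B). It also covers the **nonlinear system for every $\alpha\ge0$**, needs no condition on the initial flux, requires only $N(0)$ to be small, and gives the rate $1-\sqrt{1-\chi^2}$. Sections 2–4 contain the whole proof. Section 5, which that proof does not use, adds well-posedness, a sufficient condition for (H1), and optimality of the rate.

Several ingredients have precedents.

* The moving frame and its conservation laws come from [CH, CFH].
* The point correction in the form $Q$ below appears, for the linearized system, in [CFH, §7]. Lemma 2 strengthens [CH, Proposition 3.1].
* The cross term in our energy is the classical one for damped waves, with its coefficient chosen as for the Goldstein–Taylor model in [AESW].
* Weighting squared Riemann invariants to produce boundary dissipation is standard in boundary control [CAB].
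* For a prescribed signal, the same exponent occurs in [FGM].

## 2. The equations and the theorem

Put $\kappa=\sqrt\alpha$, $\lambda=2\chi+\kappa$ and $s=\operatorname{sign}y$. A prime denotes $\partial_y$. All constants, including those in $O(\cdot)$, depend only on $\chi$ and $\alpha$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2_\eta=L^2(\eta\,dy)$, and let $H^1_\eta=\{w:w,w'\in L^2_\eta\}$. Define

$$
Dw=\eta^{-1}(\eta w)'=w'-2\chi sw,\qquad 
\overline w=\frac\lambda2\int we^{-\lambda|y|}dy,\qquad 
\ell(w)=\lambda w(0)-\kappa\overline w .
$$

Thus $\overline 1=1$ and $\ell(1)=2\chi$. The mean $\overline w$ is bounded on $L^2_\eta$. Multiplication by $\sqrt\eta$ is an isomorphism from $H^1_\eta$ to $H^1(\mathbb R)$. Hence $w(0)$ and $\ell(w)$ are bounded on $H^1_\eta$, and integration by parts leaves no terms at infinity. For $w,g\in H^1_\eta$,

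$$
\langle w',g\rangle=-\langle w,Dg\rangle,\qquad 
\langle Dw,Dg\rangle=\langle w',g'\rangle+4\chi\,w(0)g(0). \tag{2}
$$

The second identity follows from $\eta\,(Dw\,Dg-w'g')=-2\chi s\,(\eta wg)'$.

Let $c=\dot X$. Under (H1), system (1) in the frame $y=x-X(t)$ reads

$$
\rho_t+(j-c\rho)'=0,\qquad j_t-cj'+\rho'+2\chi s\rho+2j=0 .
$$

Write $\rho=\eta(1+a)$ and $j=\eta b$. Then $u_\pm=a\pm b$ and $N^2=\|a\|^2+\|a'\|^2+\|b\|^2+\|b'\|^2$. With $\theta=1$, the system becomes

$$
a_t=-Dq,\qquad b_t=-a'-2b+kDb,\qquad\text{where } k=\theta c,\quad q=b-c-ka. \tag{3}
$$

The mass condition is $\langle a,1\rangle=0$. The peak condition is

$$
0=2S_x(t,X(t))=\int sae^{-\lambda|y|}dy=2\lambda^{-2}\,\overline{a'} .
$$

The time derivative of this integral is $-\int se^{-\kappa|y|}(\eta q)'dy=2\ell(q)/\lambda$. Hence

$$
\langle a,1\rangle=0,\qquad \overline{a'}=0,\qquad \ell(q)=0. \tag{4}
$$

The last relation determines the speed. When $\theta N$ is small,

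$$
c=\frac{\ell(b)}{2\chi+\theta\ell(a)}=O(N). \tag{5}
$$

Taking $\theta=0$ gives exactly the linearized system of [CFH, §7].

A *solution* on $[0,T)$ consists of $a,b\in C([0,T);H^1_\eta)$ and $c\in C([0,T))$ satisfying (3) in distributions, together with (4). By (3), $a$ and $b$ are then $C^1$ in time with values in $L^2_\eta$. Existence and regularity are taken for granted in [CFH]. Proposition 4 below shows that this notion of solution is no restriction.

**Theorem 1.** *Let $\chi\in(0,1)$, $\alpha\ge0$, $\theta\in\{0,1\}$ and $\gamma=1-\sqrt{1-\chi^2}$. There are $\varepsilon_0,C_0>0$, depending only on $\chi$ and $\alpha$, such that every solution with $\theta N(0)\le\varepsilon_0$ satisfies*

$$
N(t)+|c(t)|\le C_0\,e^{-\gamma t}N(0),\qquad 0\le t<T .
$$

*In particular, if $T=\infty$, then $X(t)=X(0)+\int_0^tc$ converges at the same exponential rate.*

Since $\eta$ is integrable, smallness in $W^{1,\infty}$ implies smallness of $N(0)$. So (A) follows from the case $\theta=1$, $\alpha=0$, and (B) follows from the case $\theta=0$.

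## 3. Two lemmas

**Lemma 2.** *Let $g\in H^1_\eta$ with $\overline g=0$, and put $Q(g)=\|g'\|^2-2\kappa g(0)^2$. Then*

$$
Q(g)\ge\chi^2\|g\|^2\qquad\text{and}\qquad Q(g)\ge\tfrac12\|g'\|^2 .
$$

*Proof.* Let $h=\sqrt\eta\,g$, $I=\int (h')^2dy$ and $\mu=\chi+\kappa$. Then

$$
\|g'\|^2=\int(h'+\chi sh)^2dy=I+\chi^2\|g\|^2-2\chi h(0)^2 .
$$

The hypothesis says that $\int he^{-\mu|y|}dy=0$, so integration by parts gives $2h(0)=-\int sh'e^{-\mu|y|}dy$. By Cauchy–Schwarz, $4\mu h(0)^2\le I$. Therefore

$$
Q(g)=I+\chi^2\|g\|^2-2\mu h(0)^2\ge\tfrac12I+\chi^2\|g\|^2,
$$

which implies both bounds. ∎

The case $\kappa=0$ is the Poincaré inequality: $\chi\|a\|\le\|a'\|$ whenever $\langle a,1\rangle=0$.

The second lemma is the usual energy identity for transport on a half-line. It justifies our computations at $H^1$ regularity.

**Lemma 3.** *Let $v\in C([0,\tau])$ vanish nowhere. Let $z,G\in C([0,\tau];L^2(0,\infty))$ satisfy $z_t+vz'=G$ in distributions for $y>0$. Then $y\mapsto z(\cdot,y)$ is continuous from $[0,\infty)$ to $L^2(0,\tau)$. Moreover, $\int_0^\infty z^2dy$ is absolutely continuous in time, and*

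$$
\frac d{dt}\int_0^\infty z^2dy=v\,z(t,0+)^2+2\int_0^\infty zG\,dy .
$$

*Proof.* Taking $-\int v\,dt$ as the new time reduces the claim to $v=-1$. Then

$$
z(t,y)=z(0,y+t)+\int_0^tG(\sigma,y+t-\sigma)\,d\sigma .
$$

The assertions are clear when $z(0)$ and $G$ are smooth and compactly supported. By Minkowski's inequality, the formula bounds both $\sup_t\|z\|_{L^2_y}$ and $\sup_y\|z\|_{L^2_t}$ by $\|z(0)\|_{L^2}+\|G\|_{L^1_tL^2_y}$. The general case follows by density. ∎

By reflection, the same holds on $y<0$, with boundary term $-v\,z(t,0-)^2$.

## 4. Proof of Theorem 1

Set

$$
p=a',\qquad r=b',\qquad m=\overline b,\qquad g=b-m,\qquad \beta=g(t,0),\qquad Q=Q(g)=\|r\|^2-2\kappa\beta^2 .
$$

We use the two quantities

$$
\boxed{\;E=\|p\|^2+Q+2\chi^2\langle p,g\rangle+m^2,\qquad M=4\langle sp,r\rangle .\;}
$$

By Lemma 2,

$$
2\chi^2|\langle p,g\rangle|\le2\chi\|p\|\sqrt Q\le\chi\,(\|p\|^2+Q). \tag{6}
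$$

Since $\chi<1$, $E$ is comparable to $\|p\|^2+Q+m^2$. By Lemma 2 and the Poincaré inequality, $E$ is therefore comparable to $N^2$.

In Steps 1–3 we work on a time interval $[0,\tau]$ on which $|k|\le\frac12$. Identities involving time derivatives hold for almost every $t$.

### Step 1. The equations away from the peak and at the peak

Averaging the equation for $b$ and using $\overline p=0$ gives

$$
\dot m=-2m+k\overline{Db},\qquad g_t=-p-2g+k\,(Db-\overline{Db}). \tag{7}
$$

Since $q-\overline q=g-k(a-\overline a)$, the relation $\ell(q)=0$ gives

$$
2\chi q(0)=-\kappa\,(q(0)-\overline q)=-\kappa\beta+O(|k|N). \tag{8}
$$

For $y\ne0$, differentiating (3) gives $p_t=-Dr+kDp$ and $r_t=-p'-2r+kDr$. In terms of $z_\pm=\sqrt\eta\,(p\pm r)$, this is

$$
\partial_tz_\pm+(\pm1-k)\,z_\pm'=G_\pm,\qquad 
G_\pm=\mp\,(z_+-z_-+\chi sz_\mp)-k\chi sz_\pm . \tag{9}
$$

Lemma 3 applies to $z_\pm$ on both half-lines. So $z_\pm$, $p$ and $r$ have one-sided traces at $y=0$, which lie in $L^2(0,\tau)$. Write $[w]=w(0+)-w(0-)$, and put

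$$
B=z_+(0+)^2+z_+(0-)^2+z_-(0+)^2+z_-(0-)^2 .
$$

The traces of $p$ and $r$ are $O(\sqrt B)$. We write $\mathcal R$ for any term that is $O\big(|k|(N^2+B)\big)$.

Now let $y\to0\pm$ in $a_t=-r+kp+2\chi sq$ and in the equation for $g$ in (7). The right-hand sides converge in $L^2(0,\tau)$. Since $a$ and $g$ are continuous in $(t,y)$, the left-hand sides converge in distributions to $\frac d{dt}a(t,0)$ and $\dot\beta$, from either side. Thus $[r]=k[p]+4\chi q(0)$, and $\beta$ is absolutely continuous. Using (8), we obtain

$$
[r]=-2\kappa\beta+O\big(|k|(N+\sqrt B)\big),\qquad 
p(0\pm)=-\dot\beta-2\beta+O\big(|k|(N+\sqrt B)\big).
$$

In particular $[p]=O\big(|k|(N+\sqrt B)\big)$, and so

$$
[pr]=p(0+)[r]+r(0-)[p]=-2\kappa\beta\,p(0+)+\mathcal R=2\kappa\beta\,(\dot\beta+2\beta)+\mathcal R. \tag{10}
$$

### Step 2. Three derivatives

*The energy.* We have $\|p\|^2+\|r\|^2=\frac12\int(z_+^2+z_-^2)\,dy$ and $z_+^2-z_-^2=4\eta pr$. Also,

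$$
z_+G_++z_-G_-=-4\eta r^2-k\chi s\,(z_+^2+z_-^2).
$$

Adding the identities of Lemma 3 on the two half-lines gives

$$
\frac d{dt}\big(\|p\|^2+\|r\|^2\big)=2[pr]-4\|r\|^2+\mathcal R .
$$

By (10), this is

$$
\frac d{dt}\big(\|p\|^2+Q\big)=-4Q+\mathcal R. \tag{11}
$$

*The multiplier.* For $M=\int s\,(z_+^2-z_-^2)\,dy$ we subtract the same identities instead. All four boundary terms now have the same sign:

$$
\dot M=\sum_{y=0\pm}\big((1-k)z_+^2+(1+k)z_-^2\big)+O(N^2)\ \ge\ \tfrac12B-CN^2. \tag{12}
$$

*The cross term.* Applying the first identity in (2) to difference quotients shows that $\langle p,g\rangle$ is $C^1$, with derivative

$$
\langle p,g_t\rangle-\langle a_t,Dg\rangle=\langle p,g_t\rangle+\langle Dq,Dg\rangle .
$$

By (2) and (8), $\langle Dq,Dg\rangle=\langle r-kp,r\rangle+4\chi q(0)\beta=Q+\mathcal R$. With (7), this gives

$$
\frac d{dt}\langle p,g\rangle=Q-\|p\|^2-2\langle p,g\rangle+\mathcal R. \tag{13}
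$$

### Step 3. The inequality for $E$

By (7), (11) and (13),

$$
\dot E=-4Q+2\chi^2\big(Q-\|p\|^2-2\langle p,g\rangle\big)-4m^2+\mathcal R .
$$

Since $\chi^2=\gamma(2-\gamma)$, this can be written as

$$
\dot E+2\gamma E=-2(1-\gamma)\Big\{\gamma\|p\|^2+(2-\gamma)Q+2\chi^2\langle p,g\rangle\Big\}-2(2-\gamma)m^2+\mathcal R .
$$

The expression in braces is nonnegative, by (6) and the inequality $\gamma\|p\|^2+(2-\gamma)Q\ge2\chi\|p\|\sqrt Q$. Together with (12), this shows that for some constant $K\ge1$,

$$
\dot E\le-2\gamma E+K|k|\,(E+B),\qquad \dot M\ge\tfrac12B-KE,\qquad |M|\le KE. \tag{14}
$$

### Step 4. Conclusion

If $\theta=0$, then $k=0$ and $\dot E\le-2\gamma E$. With (5), this proves the theorem in the linear case.

Let $\theta=1$. Put

$$
\nu(t)=\frac{e^{-\gamma t}}{2K},\qquad L=E-\nu M,
$$

so that $\frac12E\le L\le\frac32E$. Suppose that

$$
2K|c(t)|\le\nu(t)\qquad\text{on }[0,\tau]. \tag{15}
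$$

Then $|k|\le\frac12$, so (14) applies, and the terms containing $B$ cancel:

$$
\dot L+2\gamma L\le\frac\nu2(E+B)-\nu\Big(\frac B2-KE\Big)-\gamma\nu M\le3K\nu E\le3e^{-\gamma t}L .
$$

Gronwall's lemma gives $L(t)\le e^{3/\gamma}e^{-2\gamma t}L(0)$. Hence $N(t)\le Ce^{-\gamma t}N(0)$. If $\varepsilon_0$ is small, (5) then gives

$$
N(t)+|c(t)|\le C_0e^{-\gamma t}N(0)\qquad\text{on }[0,\tau], \tag{16}
$$

with $C_0$ independent of $\tau$. By (5), the same bound holds at $t=0$ without assuming (15).

Choose $\varepsilon_0$ so that also $4K^2C_0\varepsilon_0<1$. Then (16) implies (15) with strict inequality. Since $c$ is continuous, (15) and (16) hold on all of $[0,T)$. ∎

## 5. Complements

**Proposition 4.** *There is $\varepsilon_1>0$ with the following properties. Let $a_0,b_0\in H^1_\eta$ satisfy $\langle a_0,1\rangle=\overline{a_0'}=0$ and $\theta N(0)\le\varepsilon_1$.*

1. *There is a unique solution on $[0,\infty)$ with these data. For $\theta=1$, any solution $f\in C_tL^1_x$ of (1) with the same data that satisfies (H1) coincides with it.*
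2. *If $\theta=1$ and $\|a_0\pm b_0\|_\infty\le\delta_0:=\chi/(2\chi+2\kappa)$, then $f_\pm>0$ and (H1) holds for all time. In particular, $f$ solves (1).*
3. *The rate $\gamma$ in Theorem 1 cannot be increased, even under the hypotheses of (A) or (B).*

*Proof of 1.* Let $\theta=1$, and work in the fixed frame with $X(0)=0$.

*Construction.* Let $\mathcal U$ be the set of $f$ with $\|f_\pm-\eta\|_{L^1}+\|f_\pm-\eta\|_{L^\infty}\le\delta$. It is complete in the $L^1$ metric. We have

$$
S_{xx}=-\rho+\tfrac\kappa2e^{-\kappa|\cdot|}*\rho,
$$

which equals $-2\chi/\lambda$ at $x=0$ when $\rho=\eta$. Choose $d$ small and then $\delta$ small. For every $f\in\mathcal U$ we then have $S_{xx}\le-\chi/\lambda$ on $[-d,d]$, and $S_x$ has exactly one zero $X[f]$ there. The map $\rho\mapsto S_x$ is bounded from $L^1$ to $L^\infty$, so $X[f]$ is Lipschitz for the $L^1$ metric.

Replace $\operatorname{sign}S_x$ in (1) by $-\operatorname{sign}(x-X[f])$. On $\mathcal U$, the right-hand side is now bounded in $L^1\cap L^\infty$ and Lipschitz in $L^1$. The freely transported data lie within $C(N(0)+t)$ of $\eta$ in $L^1\cap L^\infty$. So for small $N(0)$, Duhamel's formula is a contraction on $C([0,\tau];\mathcal U)$, with $\tau$ depending only on $\chi$ and $\alpha$.

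For the fixed point, $|S_{xt}|=|j-\frac\kappa2e^{-\kappa|\cdot|}*j|\le2\delta$. Hence $X(t)=X[f(t)]$ is Lipschitz, with $|\dot X|\le2\delta\lambda/\chi\le\frac12$ for small $\delta$.

*Regularity.* Freeze this curve $X$, so that Duhamel's formula is linear in $f$. Translations form a strongly continuous group on $V=\{F:e^{\chi|x|}F\in H^1(\mathbb R)\}=\eta H^1_\eta$. The only Duhamel term that needs attention in $C([0,\tau];V)$ is

$$
\int_0^t\big(\operatorname{sign}(\cdot-X)\,\rho\big)\big(\sigma,x\mp(t-\sigma)\big)\,d\sigma .
$$

Each characteristic meets $X$ at most once, at a time $t_*$. The $x$-derivative of this term is the same integral with $\rho_x$ in place of $\rho$, plus

$$
\frac{2\rho(t_*,X(t_*))}{1\mp\dot X(t_*)}\,\mathbf 1_{\{0<t_*<t\}} .
$$

This extra term is bounded by $4\|\rho\|_\infty$, is supported in $|x|\le t$, and is continuous in $t$ with values in $L^2$. So the Duhamel operator has norm $O(\sqrt\tau)$ on $C([0,\tau];V^2)$. After decreasing $\tau$, its Neumann series converges there, and the sum equals $f$ by uniqueness in $L^1$.

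Thus $a,b\in C([0,\tau];H^1_\eta)$, and (3) and (4) hold. Since $\ell(1+a)=-\lambda S_{xx}(t,X(t))\ge\chi$, the speed $c=\ell(b)/\ell(1+a)$ is continuous.

*Continuation and uniqueness.* Theorem 1 keeps $N\le C_0\varepsilon_1$, so the construction can be repeated with a fixed time step. A competing solution, of either kind in the statement, solves a linear transport system with bounded coefficients. By Duhamel's formula it stays in $\mathcal U$ for a short time. Its centre is $X[f]$, by continuity of $X$ or by (H1). It therefore equals the fixed point for a short time, and this argument can be restarted at any time.

For $\theta=0$, the functions $\eta(a\pm b)$ solve the frozen system with $X=0$ and the additional source $-\ell(b)s\eta$. The same Neumann series applies, and the first two conditions in (4) propagate as computed in Section 2. ∎

*Proof of 2.* The functions $w_\pm=1+a\pm b$ satisfy

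$$
\partial_tw_\pm+(\pm1-c)\,w_\pm'=(1\mp\chi s)(w_\mp-w_\pm)-2\chi cs\,w_\pm .
$$

The off-diagonal coefficients are positive, so this system preserves order. Comparison with functions constant in $y$ gives

$$
(1-\delta_0)e^{-\Lambda(t)}\le w_\pm\le(1+\delta_0)e^{\Lambda(t)},\qquad \Lambda(t)=2\chi\int_0^t|c|\le C\varepsilon_1 .
$$

Hence $f_\pm>0$, and $|a|\le\delta_1:=\frac32\delta_0$ if $\varepsilon_1$ is small. For $y>0$ in the moving frame,

$$
S''+\kappa S'=-\rho(y)+\kappa\int_y^\infty e^{-\kappa(\xi-y)}\rho(\xi)\,d\xi\le\eta(y)\Big((1+\delta_1)\frac\kappa\lambda-(1-\delta_1)\Big)<0,
$$

because $\delta_1<\chi/(\chi+\kappa)$. Since $S'(0)=0$, it follows that $S'<0$ for $y>0$. Symmetrically, $S'>0$ for $y<0$. ∎

*Proof of 3.* Take $a_0=0$ and a small, nonzero, odd $b_0\in C_c^\infty(\mathbb R)$. These data satisfy the conditions in (A) and (B). By uniqueness and reflection symmetry, $a$ stays even, $b$ stays odd and $c=0$, for either value of $\theta$. Part 2 gives (H1).

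By (3), $b_{tt}+2b_t=(Db)'$. Since $b(t,0)=0$, the function $h=\sqrt\eta\,b$ solves

$$
h_{tt}+2h_t=h''-\chi^2h,\qquad h|_{t=0}=h_0,\qquad h_t|_{t=0}=-2h_0 .
$$

For $\xi^2<1-\chi^2$, put $\omega=\sqrt{1-\chi^2-\xi^2}\in(0,1)$. The Fourier transform of $h$ is

$$
\widehat h(t,\xi)=e^{-t}\big(\cosh\omega t-\omega^{-1}\sinh\omega t\big)\,\widehat h_0(\xi).
$$

The function $\widehat h_0$ is analytic and not identically zero, and $1-\omega\to\gamma$ as $\xi\to0$. By Plancherel's theorem and Fatou's lemma, $e^{\gamma_1t}\|b(t)\|\to\infty$ for every $\gamma_1>\gamma$. ∎
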